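# Learning Permanental Point Processes and Boson Samplers Is Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** Permanental point processes and boson sampling distributions record how non-interacting bosons fall into detectors. They are the attractive counterparts of determinantal point processes. We ask whether they can be learned efficiently from samples, and answer in the negative. (i) Under the Learning With Errors assumption, no polynomial-time algorithm learns a permanental process in total variation, whether it returns a kernel or an arbitrary program for evaluating probabilities. The second statement also holds for lossless boson sampling with multi-photon inputs. (ii) With no assumption, and for any form of output, statistical query algorithms need $(1/\varepsilon)^{\Omega(M)}$ operations for boson sampling with $M$ photons per source, and $(1/\varepsilon)^{\Omega(M/\log M)}$ for lossless Gaussian boson sampling. The hard instances are rings in which many short cycles each hide one bit and one long cycle exposes a linear form in those bits.

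## 1. Introduction

Permanental point processes were introduced by Macchi [Mac75] to describe the photon counts of thermal light. In statistics they model clustered data [MM06]. Their quantum relatives, boson sampling [AA13] and Gaussian boson sampling [LLR+14, HKS+17], underlie photonic experiments on quantum advantage and have been proposed as trainable generative models [BQA20].

A permanental process is specified by an $N\times N$ Hermitian positive semidefinite *kernel* $K$. Draw a circular complex Gaussian vector $x$ with covariance $K$ and then, independently for each $i$, a count $Y_i\sim\mathrm{Poisson}(|x_i|^2)$. We write $\mathsf{Per}(K)$ for the law of $Y$. For every $S\subseteq[N]$,
$$\mathbb E\prod_{i\in S}Y_i=\operatorname{per}(K_S). \tag{1}$$

Sampling from $\mathsf{Per}(K)$ is easy [RLR15]. Learning is also easy if one may choose the measurement: $K$ is the covariance of $x$, and the states used in boson sampling admit efficient tomography [IWD+25]. Here the learner sees only the counts.

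For fermions, this problem has been studied in some detail. Urschel, Brunel, Moitra and Rigollet [UBMR17] recover a real symmetric determinantal kernel from its moments when its nonzero entries are large and short cycles span the cycle space of its graph. Aaronson and Grewal [AG23] asked whether free-fermion distributions can be learned in total variation. Nietner [Nie23] proved hardness, from learning parity with noise, when the number of particles is not conserved, and noted that his technique does not readily extend to a fixed number. To our knowledge the question for bosons has been open, with or without number conservation. The hardness of computing permanents does not answer it, since it says nothing about finding a kernel, or about kernels whose probabilities are easy to compute.

In this work we show that bosonic distributions are hard to learn. Under the Learning With Errors (LWE) assumption, this holds for permanental processes (Theorem 1) and for lossless boson sampling with a fixed number of photons (Theorem 2). Unconditional bounds for statistical queries cover lossless Gaussian boson sampling as well (Theorem 3). The families in Theorems 1 and 2 have $2^n$ members, so $O(n)$ samples suffice for constant accuracy given unlimited time. Each member has an efficient sampler and an efficient evaluator.

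We start from the key idea of [UBMR17]: moments see a kernel only through products of its entries along cycles, and the sign of a long induced cycle appears in no moment smaller than the cycle. In their lower bound, the two signs give distributions that are exponentially close. Two things change in our setting. First, a cycle of a Hermitian kernel enters (1) together with its reversal, so only the real part of its product is seen. A short cycle can therefore hide its orientation. Second, a bosonic mode can hold many particles, and this keeps a long cycle visible. We string $L$ short cycles with hidden orientations $s_t=\pm1$ along one long cycle. Each short cycle produces a random observable angle $a_t$, and the long cycle forces $\sum_t s_ta_t\approx0$ modulo $2\pi$. This is an LWE sample.

Several ingredients are borrowed. Transposing a matrix on one side of a cut is a classical way to preserve principal minors [Loe86]. That counting photons from two Fock states produces a relative phase is due to Javanainen and Yoo [JY96], and cyclic interferometers appear in [PAT+22]. Hardness of learning evaluators from noisy linear equations goes back to [KMR+94]; see also [HIN+23]. Our rejection step is modelled on [BRST21], and the statistical query argument on [BFJ+94].

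The results have two limits. They need more than one photon per source. Also, learners that return only a sampler are ruled out in the statistical query model, but not under LWE.

## 2. Construction of the Kernel

### 2.1 Model and definitions

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $|a|$ be the distance from $a\in\mathbb T$ to $0$. For a count vector $Y$, write $|Y|=\sum_iY_i$ and $Y!=\prod_iY_i!$. Total variation distance is denoted by $\mathrm{TV}$. We use the bound $\mathrm{TV}(\mathrm{Poisson}(\lambda),\mathrm{Poisson}(\lambda'))\le|\lambda-\lambda'|$ without comment. Real numbers are computed to polynomially many bits.

**Definition 1.** An *evaluator* for a distribution $P$ is a program that computes $P(Y)$ in time polynomial in its own length and in $|Y|$. An *efficient learner* receives $N$, a bound $\mathcal E$ on $\mathbb E|Y|$, an accuracy $\varepsilon$, and independent samples from $P$. It runs in time $\mathrm{poly}(N,\mathcal E,1/\varepsilon)$ and, with probability at least $2/3$, describes a distribution $\hat P$ with $\mathrm{TV}(\hat P,P)\le\varepsilon$. A learner for permanental processes is *proper* if it returns a kernel $\hat K$ with $\hat P=\mathsf{Per}(\hat K)$.

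### 2.2 Permanental processes and cycles

Fix $L\ge3$ and put $M=10^6L^2$. Let $z_t$, $t\in\mathbb Z_L$, be independent circular complex Gaussians of variance $M$. Given $s\in\{\pm1\}^L$ and $\varphi\in\mathbb T$, define a Gaussian vector with $N=5L$ coordinates by
$$x_t=z_t,\qquad x_{(t,j)}=z_{t-1}+\mathrm i^{\,s_tj}e^{\mathrm i\varphi_t}z_t\qquad(t\in\mathbb Z_L,\ j\in\mathbb Z_4),$$
where $\varphi_0=\varphi$ and $\varphi_t=0$ otherwise. Let $K^{s,\varphi}$ be its covariance and $P_{s,\varphi}=\mathsf{Per}(K^{s,\varphi})$. We call the four coordinates $(t,j)$ the $t$-th *junction*.

**Lemma 1.** *The intensities can be written as $|x_t|^2=r_t^2$ and*
$$|x_{(t,j)}|^2=r_{t-1}^2+r_t^2+2r_{t-1}r_t\cos(a_t+j\pi/2), \tag{2}$$
*where the $r_t^2$ are independent exponentials of mean $M$, and $a$ is independent of $r$ and uniform on $\{a\in\mathbb T^L:\langle s,a\rangle=\varphi\}$. Let $P_\circ$ be the law of the counts when $a$ is instead uniform on $\mathbb T^L$. Then $P_{s,\varphi}$ and $P_\circ$ have evaluators.*

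*Proof.* Take $r_t=|z_t|$ and $a_t=s_t(\arg z_t-\arg z_{t-1}+\varphi_t)$. Formula (2) holds because the cosine is even. The angles $a_1,\dots,a_{L-1}$ are independent and uniform, and $\langle s,a\rangle$ telescopes to $\varphi$.

The intensities sum to $9\|z\|^2$, so
$$P_{s,\varphi}(Y)=\frac1{Y!}\,\mathbb E\Big[e^{-9\|z\|^2}\prod_i|x_i|^{2Y_i}\Big].$$
Each factor of the product involves at most two consecutive $z_t$. Integrate out $z_1,z_2,\dots$ in turn. At each stage we keep a polynomial of degree $O(|Y|)$ in $z_0$, $z_t$, $e^{\mathrm i\varphi}$ and their conjugates, so this takes polynomial time. Finally, $P_\circ(Y)$ is the average of the result over $\varphi$, which is its constant term. ∎

In particular, if any one junction is left unobserved, the law of the remaining counts does not depend on $s$ or $\varphi$. The full laws, however, are far apart.

**Lemma 2.** *Let $Q=P_\circ$, or let $Q=P_{s',\varphi'}$ with $s'\ne\pm s$. Then $\mathrm{TV}(P_{s,\varphi},Q)\ge0.49$.*

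*Proof.* Let $Z_t=\sum_j\mathrm i^{-j}Y_{(t,j)}$. Let $\hat a_t=\arg Z_t$, or a uniform angle if $Z_t=0$. By (2), given $(r,a)$, the variable $Z_t$ has mean $4r_{t-1}r_te^{\mathrm ia_t}$ and variance $4(r_{t-1}^2+r_t^2)$. The angle between complex numbers $u\neq0$ and $u'$ is at most $\pi|u-u'|/|u|$. Hence
$$\mathbb E|\hat a_t-a_t|\le\frac\pi2\,\mathbb E\Big[\frac1{r_{t-1}}+\frac1{r_t}\Big]=\pi\sqrt{\frac\pi M}\le\frac{0.006}{L}.$$
By Markov's inequality, the event $|\langle s,\hat a\rangle-\varphi|<\pi/4$ has probability at least $0.99$ under $P_{s,\varphi}$.

It suffices to show that, under $Q$, the law of $\langle s,\hat a\rangle$ is invariant under adding $\pi$. The event then has probability at most $1/2$. Adding $\pi/2$ to $a_t$ permutes the intensities of junction $t$ cyclically and adds $\pi/2$ to $\hat a_t$. For $P_\circ$, add $\pi$ to $a_0$. For $P_{s',\varphi'}$, choose $t,u$ with $s_t=s'_t$ and $s_u=-s'_u$. Add $s_t\pi/2$ to $a_t$ and $s_u\pi/2$ to $a_u$. This preserves $\langle s',a\rangle$ and adds $\pi$ to $\langle s,\hat a\rangle$. ∎

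### 2.3 Geometry

The short cycles of $K^{s,0}$ keep their orientations hidden from low-order moments. We now show that any *kernel* whose law is close to $P_{s,0}$ displays them. As in [UBMR17], we read magnitudes from moments and signs from cycles.

**Proposition 1.** *Let $L$ be large enough, and let $\hat K$ be any kernel with $\mathrm{TV}(\mathsf{Per}(\hat K),P_{s,0})\le L^{-60}$. Define*
$$\sigma_t=\operatorname{sgn}\operatorname{Im}\big(\hat K_{t-1,(t,1)}\,\hat K_{(t,1),t}\,\hat K_{t,(t,0)}\,\hat K_{(t,0),t-1}\big).$$
*Then $\sigma=\pm s$.*

*Proof.* Write $K=K^{s,0}$, $\varepsilon=L^{-60}$ and $\delta=L\varepsilon^{1/4}=L^{-14}$. All implied constants are absolute.

Under $\mathsf{Per}(\hat K)$, the count $Y_i$ is geometric with mean $\hat K_{ii}$. Since $K_{ii}\le2M$, it is at most $20M$ with probability at least $0.9-\varepsilon$. This forces $\hat K_{ii}=O(M)$, so $\mathbb EY_i^4=O(M^4)$ under both laws. By the Cauchy–Schwarz inequality, the two values of $\mathbb EY_i$ differ by $O(\sqrt\varepsilon M)$, and those of $\mathbb EY_iY_{i'}$ differ by $O(\sqrt\varepsilon M^2)$. By (1), $\mathbb EY_iY_{i'}=K_{ii}K_{i'i'}+|K_{ii'}|^2$ for $i\ne i'$. Therefore
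$$|\hat K_{ii'}|=|K_{ii'}|+O(\varepsilon^{1/4}M)\qquad\text{for all }i,i'. \tag{3}$$

Let $\hat x$ be a circular Gaussian vector with covariance $\hat K/M$, and regard its coordinates as vectors in $L^2$. By (3), the Gram matrix of $(\hat x_t)_{t\in\mathbb Z_L}$ is within $O(\delta)$ of the identity in operator norm. Multiplying by its inverse square root gives independent standard Gaussians $\xi_t$ with $\|\hat x_t-\xi_t\|=O(\delta)$.

Again by (3), $\hat x_{(t,j)}$ has squared norm $2+O(\delta)$, and its inner products with $\xi_{t-1}$ and $\xi_t$ have modulus $1+O(\delta)$. So there are angles $\gamma_{t,j}$ and $\beta_{t,j}$ with
$$\big\|\hat x_{(t,j)}-e^{\mathrm i\gamma_{t,j}}(\xi_{t-1}+e^{\mathrm i\beta_{t,j}}\xi_t)\big\|=O(\delta^{1/2}).$$
Applying (3) inside a junction gives $\cos(\beta_{t,j}-\beta_{t,j'})=\cos((j-j')\pi/2)+O(\delta^{1/2})$. The pairs $(j,j')=(1,0),(2,0),(3,1)$ show that, for some sign $\sigma_t'$,
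$$\beta_{t,j}=\beta_{t,0}+\sigma_t'j\pi/2+O(\delta^{1/4}).$$
The product in the statement equals $M^4\big(e^{\mathrm i(\beta_{t,1}-\beta_{t,0})}+O(\delta^{1/2})\big)$, so $\sigma'_t=\sigma_t$.

Multiply the $\xi_t$ by phases so that $\beta_{t,0}=0$ for $t\ne0$, and call the remaining angle $\varphi$. Up to a phase, each coordinate of $\sqrt M\hat x$ is now within $O(\sqrt M\delta^{1/4})$ in $L^2$ of the corresponding coordinate of a Gaussian vector with covariance $K^{\sigma,\varphi}$. Comparing intensities,
$$\mathrm{TV}(\mathsf{Per}(\hat K),P_{\sigma,\varphi})=O(LM\delta^{1/4})=O(L^{-1/2}).$$
Thus $\mathrm{TV}(P_{s,0},P_{\sigma,\varphi})<0.49$ for large $L$, and Lemma 2 gives $\sigma=\pm s$. ∎

## 3. Computational lower bound

We use LWE with polynomial modulus and binary secret. Algorithms may be classical or quantum, with the assumption read accordingly.

**Assumption 1.** Fix any integer $c\ge3$ and let $p$ be the least prime above $n^c$. Let $s$ be uniform in $\{\pm1\}^n$. Consider independent samples $(a,\langle a,s\rangle+e\bmod p)$, where $a$ is uniform in $\mathbb Z_p^n$ and $e$ is a discrete Gaussian of width $n$. No polynomial-time algorithm distinguishes these from uniform samples with constant advantage.

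By the reductions of [Reg09] and [Mic18] (see also [BLP+13]), Assumption 1 holds unless a quantum polynomial-time algorithm approximates the length of the shortest vector of every lattice within some polynomial factor.

Add an independent uniform element of $[0,1)$ to each coordinate of a sample, and multiply by $2\pi/p$. We call the result $(a,b)\in\mathbb T^n\times\mathbb T$ a *pair*. Uniform samples give *uniform pairs*. LWE samples give *planted pairs*, in which $a$ is uniform on $\mathbb T^n$ and, except with probability $O(2^{-n})$,
$$|b-\langle a,s\rangle|\le\alpha:=20\,n^{2-c}.$$

**Lemma 3.** *Let $P_\circ$ and $P_s$, $s\in\{\pm1\}^n$, be laws of count vectors whose length and mean total count are polynomial in $n$. Suppose that:*

1. *A polynomial-time simulator, which does not depend on $c$, reads fresh pairs and outputs a count vector. Its law is within $\mathrm{poly}(n)(\alpha+2^{-n})$ of $P_s$ for planted pairs, and of $P_\circ$ for uniform pairs.*
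2. *An evaluator for $P_\circ$ can be constructed in polynomial time.*
3. *$\mathrm{TV}(P_s,P_\circ)\ge1/20$ for all $s$.*

*Under Assumption 1, no efficient learner returns evaluators for the laws $P_s$ with $\varepsilon=1/100$.*

*Proof.* Suppose that one does, using $T=\mathrm{poly}(n)$ samples. Since $T$ does not depend on $c$, we can choose $c$ so that the total simulation error over $T+O(1)$ samples is $o(1)$.

Run the learner on simulated samples, enforcing its time bounds, and obtain $\hat P$. Membership in $\mathcal A=\{Y:\hat P(Y)>P_\circ(Y)\}$ can be tested efficiently. Estimate the probability of $\mathcal A$ twice, to within $1/200$ with confidence $0.99$. For the first estimate, feed the simulator fresh input pairs. For the second, feed it uniform pairs of our own. Declare "planted" if the first estimate exceeds the second by $0.015$.

For uniform input the two probabilities are equal. For planted input, whenever the learner succeeds,
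$$P_s(\mathcal A)-P_\circ(\mathcal A)\ge\mathrm{TV}(\hat P,P_\circ)-\varepsilon\ge\tfrac1{20}-2\varepsilon=0.03 .$$
So the test has constant advantage. ∎

**Theorem 1.** *Under Assumption 1:*

(a) *No efficient learner returns evaluators for permanental processes, even for $\varepsilon=1/100$ and the kernels $K^{s,0}$.*

(b) *There is no efficient proper learner for permanental processes.*

*Proof.* Let $L=n+1$, extend the secret by $s_0=-1$, and put $P_s=P_{s,0}$. The mean total count is $9LM$.

Given a pair $(a,b)$, the simulator sets $a_0=b$, draws $r$, forms the intensities of Lemma 1 and draws Poisson counts. This does not require knowing $s$. By Lemma 1, the output has law $P_\circ$ for a uniform pair, and it would have law $P_s$ if $b$ were exactly $\sum_{t\ge1}s_ta_t$. An error of $\alpha$ in $b$ changes four intensities by at most $2r_{L-1}r_0\alpha$ each. It therefore changes the law by at most $8M\alpha$. Lemmas 1, 2 and 3 now give (a).

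For (b), run the proper learner with $\varepsilon=L^{-60}$ on simulated samples, choosing $c$ as in Lemma 3. Compute $\sigma$ as in Proposition 1. Take a fresh pair, and declare "planted" if $|\sigma_0b+\sum_{t\ge1}\sigma_ta_t|\le\alpha$. For planted pairs, $\sigma=\pm s$ with probability at least $2/3-o(1)$, and the test then passes with probability $1-o(1)$. For uniform pairs it passes with probability $\alpha/\pi$. ∎

## 4. Boson sampling

Let $U$ be an $N\times L$ matrix with orthonormal columns, and let $\nu_t$ photons enter through source $t$. The boson sampling distribution $\mathsf{BS}(U,\nu)$ gives a count vector $Y$ the probability
$$\frac{Y!}{\nu!}\,\Big|[X^Y]\prod_t\Big(\sum_iU_{it}X_i\Big)^{\nu_t}\Big|^2, \tag{4}$$
where $[X^Y]$ extracts a coefficient. The learner is told $\nu$.

If the $\nu_t$ are independent geometric variables, the joint law of $(\nu,Y)$ is that of a lossless Gaussian boson sampler with two-mode squeezed sources and all modes detected [LLR+14]. The law of $Y$ alone is permanental, and every permanental process arises in this way. Thus Theorem 1(a) already covers Gaussian boson sampling with undetected modes. When all modes are detected, we can no longer rely on a Gaussian field, and we work with amplitudes instead.

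### 4.1 Definition of the interferometer

Fix $L\ge3$ and odd primes $q_t$, $t\in\mathbb Z_L$, and let $\omega_t=e^{2\pi\mathrm i/q_t}$. Junction $t$ now has outputs $(t,j)$ with $j\in\mathbb Z_{q_t}$. For $s\in\{\pm1\}^L$, the nonzero entries of $U^s$ are
$$U^s_{(t,j),\,t}=\frac1{\sqrt{2q_t}},\qquad U^s_{(t,j),\,t-1}=\frac{\omega_t^{s_tj}}{\sqrt{2q_t}}.$$
The columns are orthonormal. In this section $P_s=\mathsf{BS}(U^s,\nu)$, and $Y_t$ is the vector of counts at junction $t$.

Consider a single junction of size $q$, with $\omega=e^{2\pi\mathrm i/q}$, and a count vector $y$ with $|y|=m$. Let $\zeta=(\zeta_1,\dots,\zeta_m)$ list $y_j$ copies of $\omega^j$ for each $j$. With $e_k$ the $k$-th elementary symmetric polynomial, set
$$\psi_k(\zeta)=\binom mk^{-1/2}e_k(\zeta),\qquad f_k(y)=\Big(\frac{m!}{y!\,q^m}\Big)^{1/2}\psi_k(\zeta)\qquad(0\le k\le m).$$
The factor $m!/(y!\,q^m)$ is the probability of $y$ when the $\zeta_l$ are independent uniform $q$-th roots of unity. Distinct multilinear monomials in these variables are orthonormal, so $\sum_{|y|=m}|f_k(y)|^2=1$.

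Let $B_\nu(h)=\binom\nu h2^{-\nu}$. Given $Y$ with $|Y|=|\nu|$ and $0\le w\le\nu_0$, define $h_0=w$ and $h_t=h_{t-1}+\nu_t-|Y_t|$. Here $h_t$ counts the photons that go from source $t$ to junction $t+1$. Put
$$A^s_w(Y)=\prod_t\sqrt{B_{\nu_t}(h_t)}\;f_{h_{t-1}}(Y_t)^{[s_t]},$$
where $f^{[1]}=f$ and $f^{[-1]}=\bar f$. We set $A_w^s(Y)=0$ unless $0\le h_t\le\nu_t$ for all $t$. The modulus $|A_w|=|A^s_w|$ does not depend on $s$. Finally, let $R_t$ be the *rotation* that moves the count at $(t,j)$ to $(t,j+1)$ for every $j$.

**Lemma 4.** *We have $P_s=|\sum_wA^s_w|^2$. The rotation $R_t$ multiplies $A^s_w\overline{A^s_{w'}}$ by $\omega_t^{s_t(w-w')}$. The function $P_\circ=\sum_w|A_w|^2$ is a probability distribution, is invariant under rotations, and can be sampled and evaluated in polynomial time.*

*Proof.* Let $\ell_t=q_t^{-1/2}\sum_jX_{(t,j)}$ and $\tilde\ell_t=q_t^{-1/2}\sum_j\omega_t^{s_tj}X_{(t,j)}$. By the binomial theorem,
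$$\frac1{\sqrt{\nu!}}\prod_t\Big(\frac{\ell_t+\tilde\ell_{t+1}}{\sqrt2}\Big)^{\nu_t}=\sum_h\prod_t\sqrt{B_{\nu_t}(h_t)}\;\frac{\ell_t^{\,\nu_t-h_t}\,\tilde\ell_t^{\,h_{t-1}}}{\sqrt{(\nu_t-h_t)!\,h_{t-1}!}}.$$
Comparing coefficients of $\lambda^kX^y$ in $(\ell_t+\lambda\tilde\ell_t)^m$ gives
$$\sqrt{y!}\;[X^y]\,\frac{\ell_t^{\,m-k}\tilde\ell_t^{\,k}}{\sqrt{(m-k)!\,k!}}=f_k(y)^{[s_t]}.$$
A vector $h$ contributes to $X^Y$ only if $|Y_t|=\nu_t-h_t+h_{t-1}$ for all $t$, so it is determined by $h_0$. With (4), this proves the first claim. The second holds because $R_t$ multiplies $f_k(Y_t)$ by $\omega_t^k$.

To sample from $P_\circ$, draw independent $h_t\sim B_{\nu_t}$. Then draw each $Y_t$, with total $\nu_t-h_t+h_{t-1}$, from $|f_{h_{t-1}}|^2$. The second step can be done one $\zeta_l$ at a time, because for independent uniform roots
$$\mathbb E\big[|e_k(\zeta)|^2\,\big|\,\zeta_1,\dots,\zeta_l\big]=\sum_i\binom{m-l}{k-i}|e_i(\zeta_1,\dots,\zeta_l)|^2 .$$
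Evaluation is immediate from the definition. ∎

If $\nu_0=1$, only $w=0$ and $w=1$ occur. These two histories differ by moving one photon across every bond of the long cycle. Lemma 4 then gives
$$P_s(Y)=P_\circ(Y)\big(1+V(Y)\cos\langle s,\theta(Y)\rangle\big),\qquad V=\frac{2|A_0A_1|}{P_\circ}\in[0,1]. \tag{5}$$
Here $\theta_t=\arg f_{h_{t-1}+1}(Y_t)-\arg f_{h_{t-1}}(Y_t)$ whenever $V>0$, with $h$ computed for $w=0$. Neither $V$ nor $\theta$ depends on $s$. The rotation $R_t$ fixes $V$ and adds $2\pi/q_t$ to $\theta_t$.

### 4.2 Visibility of the long cycle

The next lemma says that a bright junction hardly notices which side one photon came from.

**Lemma 5.** *For $0\le k<m$,*
$$\sum_{|y|=m}|f_k(y)f_{k+1}(y)|\ge\Big(1-\frac1{2(k+1)}\Big)\Big(1-\frac1{2(m-k)}\Big).$$

*Proof.* Let $u=k+1$ and $v=m-k$. Norms are in $L^2$ for independent uniform roots $\zeta_l$, and $\zeta_{-l}$ omits $\zeta_l$. We have
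$$\Big(\sum_l\zeta_l\Big)e_k=u\,e_{k+1}+\sum_l\zeta_l^2\,e_{k-1}(\zeta_{-l}),\qquad\Big(\sum_l\bar\zeta_l\Big)e_{k+1}=v\,e_k+\sum_l\bar\zeta_l\,e_{k+1}(\zeta_{-l}).$$
Since $q\ge3$, the two remainders are sums of $k\binom mk$ and $(m-k-1)\binom m{k+1}$ distinct characters, respectively. With $\rho=\sum_l\zeta_l/\sqrt{uv}$, this gives
$$\|\rho\psi_k-\psi_{k+1}\|^2+\|\bar\rho\psi_{k+1}-\psi_k\|^2=\frac{u+v-2}{uv}.$$

For nonnegative reals $g,g',\lambda$, we have $|g-g'|\le\max(|\lambda g-g'|,|\lambda g'-g|)$, as one sees by treating $\lambda\ge1$ and $\lambda\le1$ separately. Apply this to $|\psi_k|$, $|\psi_{k+1}|$ and $|\rho|$. If $F$ denotes the sum in the statement, then
$$2-2F=\big\||\psi_k|-|\psi_{k+1}|\big\|^2\le\frac{u+v-2}{uv}.$$
Hence $F\ge1-\frac1{2u}-\frac1{2v}+\frac1{uv}$, which implies the claim. ∎

Put $\kappa(0)=0$ and $\kappa(\nu)=\max\{\frac18,\,1-\frac3{\nu+1}\}$ for $\nu\ge1$.

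**Lemma 6.** *Suppose that $\nu_0=1$. Let $Q=P_\circ$, or let $Q=P_{s'}$ with $s'\ne\pm s$. Then*
$$\mathrm{TV}(P_s,Q)\ge\frac1{16}\prod_{t\ne0}\kappa(\nu_t).$$

*Proof.* Average over an orbit of the rotations on which $V>0$. Since the $q_t$ are odd, $\cos^2\langle s,\theta\rangle$ averages to $1/2$. If $s'\neq\pm s$, then $\cos\langle s,\theta\rangle\cos\langle s',\theta\rangle$ averages to $0$, because both $s+s'$ and $s-s'$ have a coordinate equal to $\pm2$.

Now use (5). For $Q=P_\circ$, apply $|\cos|\ge\cos^2$. For $Q=P_{s'}$, apply $|D|\ge D^2/2$ to the difference $D$ of the two cosines. In both cases $\mathrm{TV}(P_s,Q)\ge\frac12\sum_Y|A_0A_1|$.

Sum over $Y$ by first fixing the vector $h$ for $w=0$. At junction $t$, Lemma 5 applies with $k+1=h_{t-1}+1$ and $m-k=\nu_t-h_t$. The resulting bound factors over the sources, so $\sum_Y|A_0A_1|\ge\prod_tG(\nu_t)$, where
$$G(\nu)=\sum_{h=0}^{\nu-1}\sqrt{B_\nu(h)B_\nu(h+1)}\Big(1-\frac1{2(h+1)}\Big)\Big(1-\frac1{2(\nu-h)}\Big).$$
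For $\nu\ge1$,
$$\sqrt{B_\nu(h)B_\nu(h+1)}=\frac{\nu\,B_{\nu-1}(h)}{2\sqrt{(h+1)(\nu-h)}}\ge\frac\nu{\nu+1}B_{\nu-1}(h).$$
Under $B_{\nu-1}$, both $1/(h+1)$ and $1/(\nu-h)$ have mean at most $2/\nu$. Hence $G(\nu)\ge\frac\nu{\nu+1}\max\{\frac14,1-\frac2\nu\}\ge\kappa(\nu)$. The source $t=0$ contributes $\kappa(1)=1/8$. ∎

### 4.3 Algorithm

To simulate (5), we must steer $\theta$ onto a given vector of angles, with a precision finer than any inverse polynomial. One junction can only be rotated in steps of $2\pi/q_t$. We therefore give each secret bit many junctions, of coprime sizes.

Let $L=n^2$ and split the junctions into $n$ groups of $n$. The sizes in each group are the first $n$ odd primes, with product $\Pi\ge3^n$. All junctions in group $i$ have orientation $s_i$. Take $\nu_0=1$ and $\nu_t=15L$ otherwise. Let $\vartheta_i$ be the sum of $\theta_t$ over group $i$. By the Chinese remainder theorem, each multiple of $2\pi/\Pi$ in $\mathbb T$ is added to $\vartheta_i$ by exactly one combination of rotations in group $i$, and that combination is easy to compute.

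> **Algorithm 1: Simulate the boson sampler.**
> Repeat at most $n$ times:
> 1. Read a fresh pair $(a,b)$ and draw $Y\sim P_\circ$.
> 2. If $V(Y)>0$, rotate each group $i$ so that $\vartheta_i(Y)\in[a_i,a_i+2\pi/\Pi)$.
> 3. With probability $\frac12(1+V(Y)\cos b)$, output $Y$ and stop.
>
> If all rounds fail, output the last $Y$.

**Theorem 2.** *Under Assumption 1, no efficient learner returns evaluators for boson sampling distributions, even for $\varepsilon=1/100$ and the interferometers $U^s$ above.*

*Proof.* We check the hypotheses of Lemma 3. The numbers of modes and photons are polynomial in $n$. Lemma 4 gives an evaluator for $P_\circ$. Lemma 6 gives $\mathrm{TV}(P_s,P_\circ)\ge\frac1{16}(1-\frac15)=\frac1{20}$.

It remains to analyze Algorithm 1. Since $a$ is uniform and independent of the draw in step 1, the rotation applied in step 2 is uniform given that draw. Both $P_\circ$ and $V$ are invariant under rotations, so $Y$ still has law $P_\circ$ after step 2.

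For a uniform pair, $b$ is independent of $Y$. A round then outputs $Y$ with probability $\frac12P_\circ(Y)$.

For a planted pair with $V(Y)>0$, we have $|b-\sum_is_i\vartheta_i|\le\alpha+2\pi n/\Pi$, except with probability $O(2^{-n})$. By (5), a round outputs $Y$ with probability $\frac12P_s(Y)$, up to a total error of $O(\alpha+2^{-n})$.

With at most $n$ rounds, the law of the output is within $O(n(\alpha+2^{-n}))$ of its target in both cases. ∎

### 4.4 Statistical queries

A statistical query algorithm [Kea98] chooses functions $g$ with values in $[-1,1]$ and receives their means up to an adversarial error $\tau$. We place no restriction on its running time or on how it describes $\hat P$.

**Theorem 3.** *There are constants $c_0,M_0>0$ with the following property. Let $M\ge M_0$ be an integer and let $\varepsilon\le10^{-3}$. Consider an algorithm that makes $T\ge1$ queries of tolerance $\tau$ and achieves total variation error $\varepsilon$ with probability at least $2/3$.*

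(a) *If it learns boson sampling distributions with at most $M$ photons per source on $O(M\log\frac1\varepsilon)$ modes, then $T/\tau^2\ge(1/\varepsilon)^{c_0M}$.*

(b) *If it learns lossless Gaussian boson sampling distributions with $\mathbb E\nu_t\le M$ for every source on $O(M^2\log^2\frac1\varepsilon)$ modes, then $T/\tau^2\ge(1/\varepsilon)^{c_0M/\log M}$.*

*Proof.* We use the $2^{L-1}$ interferometers $U^s$ with $s_0=1$ and all $q_t$ equal to one prime $q$.

For (a), take $q=3$, $\nu_0=1$ and $\nu_t=M$ otherwise. By Lemma 6, the laws $P_s$ are pairwise at distance at least $\frac1{16}(1-\frac3{M+1})^L$.

For (b), take $q\in[L,2L]$. Let $\nu_0$ be geometric with mean $1$, and let the other $\nu_t$ be geometric with mean $M$. Now $P_s$ and $P_\circ$ denote joint laws of $(\nu,Y)$. We have $\mathbb P[\nu_0=1]=\frac14$, and $\mathbb E\frac1{\nu_t+1}=\frac{\log(M+1)}M$ for $t\neq0$. Averaging Lemma 6 over $\nu$ gives pairwise distances of at least $\frac1{64}\big(1-\frac{3\log(M+1)}M\big)^L$.

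In each case, take the largest $L$ for which the bound exceeds $2\varepsilon$. Then $L=\Theta(M\log\frac1\varepsilon)$ in (a), and $L=\Theta(\frac M{\log M}\log\frac1\varepsilon)$ in (b). Taking $M_0$ large makes $L$ large. It suffices to prove that $T/\tau^2=\Omega(2^L)$, so we may assume that $\tau\ge2^{-L/2}$.

Let $D_s=(P_s/P_\circ-1)\mathbf 1_{\nu_0<q}$. By the Cauchy–Schwarz inequality, $P_s\le(\nu_0+1)P_\circ$, so $|D_s|\le\nu_0$. Hence $\|D_s\|^2\le\mathbb E\nu_0^2\le3$ in $L^2(P_\circ)$.

By Lemma 4, $D_s$ is a sum of functions on which the rotations act by the characters $(\omega^{ds_t})_t$, with $0<|d|<q$. If $s'\ne\pm s$, then $ds\equiv d's'\pmod q$ would force $d\equiv d'\equiv-d'$, which is impossible. So the $D_s$ are pairwise orthogonal.

Answer every query $g$ with its mean under $P_\circ$. Under $P_s$, the error of this answer is at most
$$|\langle g,D_s\rangle|+2\,\mathbb P[\nu_0\ge q]\le|\langle g,D_s\rangle|+2^{1-L}\le|\langle g,D_s\rangle|+\tau/2.$$
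By Bessel's inequality, the answer is valid for all but $12/\tau^2$ values of $s$.

Fix the randomness of the algorithm. It then returns the same hypothesis for all but $12T/\tau^2$ values of $s$, and this hypothesis is within $\varepsilon$ of at most one $P_s$. For a uniform $s$, the success probability is therefore at most $2^{1-L}(1+12T/\tau^2)$. Since it is at least $2/3$, the claim follows. ∎

For constant $\varepsilon$, part (a) is exponential in the number of modes. Both parts rule out a polynomial dependence on $1/\varepsilon$ as soon as $M$ is unbounded, however slowly it grows.

## 5. Conclusion and open questions

Under a standard lattice assumption, the counts of non-interacting bosons cannot be learned efficiently, even on a ring whose probabilities are easy to compute. The cycle structure that makes the method of moments succeed in [UBMR17] is the source of the hardness. Short cycles determine the kernel only up to orientations, and a long cycle turns those orientations into an LWE secret.

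Three questions remain. First, can the distributions be learned efficiently when each source emits one particle, as in single-photon boson sampling or the fermionic problem of [AG23]? In that regime our bound on the visibility of the long cycle decays exponentially, and the construction yields no superpolynomial lower bound. Second, can Theorem 3(b) be matched by a reduction from LWE? The obstacle is that more than two histories interfere when $\nu_0\ge2$. Third, does LWE also rule out learners that return only a sampler?
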